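# A short proof that graphs with low linear cliquewidth covers decompose into a sparse graph and chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière and Ossona de Mendez proved that every hereditary graph class with bounded-size bounded linear cliquewidth decompositions has a modelization in a coupling of a bounded expansion class and a class of disjoint unions of linear orders, and that the models again have such decompositions. We give a short proof. Numbering neighbourhood classes by age reduces the problem to monotone matrices. The model is then built by repeatedly taking reachability in a digraph. Each reachability relation is certified by twenty witnesses per vertex, so the decompositions survive every step.

## 1. Introduction

We reprove the main theorem of Buffière and Ossona de Mendez [1]. The terms are defined in Section 2.

**Theorem.** *Let $\mathscr C$ be a hereditary class of graphs that admits bounded-size bounded linear cliquewidth decompositions. Then $\mathscr C$ has a modelization in a coupling $\mathscr D$ of a class of coloured graphs with bounded expansion and a class of disjoint unions of linear orders. Moreover, $\mathscr D$ admits bounded-size bounded linear cliquewidth decompositions.*

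**Previous work.** Gajarský et al. [7] treated decompositions into graphs of bounded shrubdepth, where no orders are needed. Nešetřil, Ossona de Mendez, Rabinovich and Siebertz [10] treated stable classes of bounded linear cliquewidth. To my knowledge, the only previous proof of the Theorem is the one in [1]. It has four stages.

1. It imports the theorem on embedded shrubdepth covers from [10], to split each graph into cographs and "shallow ordered bicographs".
2. It puts the tree models of these pieces into a "clean" form and transduces them, using a forbidden-path theorem from [6] and separate formulas for ordered nodes.
3. It amalgamates the trees.
4. It constructs "anchors", by one induction for cotrees and another for bicotrees. These inductions build new clean trees for induced subgraphs and compare them with the original trees.

**What is new.** The statement is unchanged. The proof is simpler in three ways.

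- The imported structure theorem is replaced by two elementary lemmas on monotone matrices (Section 3). Neither factorization forests nor linear algebra is used.
- Unions, joins and ordered joins become one operation, reachability in a digraph (Section 4). Cographs need no separate treatment, and there is no normal form.
- No model of an induced subgraph is ever built. The anchor inductions are replaced by the fact that adding one reachability relation preserves the decompositions (Lemmas 6 and 7).

No result of [1] is used. Apart from basic properties of transductions and linear cliquewidth, we cite only the three facts (F1)–(F3) below. They enter only at the very end of the proof, and [1] relies on them for the same purposes.

**Borrowed ideas.** The plan of encoding bipartite pieces by shallow trees with some ordered nodes comes from [1]. So does the device of shrinking a set to the elements whose witnesses it contains, which there follows [7]. The bipartite decomposition we use is essentially the canonical decomposition of Fouquet, Giakoumakis and Vanherpe [6], and the trees in Lemma 5 are their obstructions $P_7$ and $\mathrm{Star}_{1,2,3}$. Numbering merging classes by age is a familiar device in automata theory. Lemma 2 is modelled on the layering of bipartite permutation graphs [2].

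## 2. Definitions

Structures are finite and have only unary and binary relations. Formulas are first-order.

**Transductions.** A *transduction* with $c$ copies first guesses a fixed number of unary predicates on its input. It outputs the structure whose elements are the pairs $(x,i)$, $i\in[c]$, that satisfy a formula $\varphi_i(x)$. A relation $R((x,i),(y,j))$ is defined by a formula $\varphi_{R,i,j}(x,y)$, and unary relations are defined likewise. We identify $(x,1)$ with $x$. This is the usual normal form of the copy–colour–interpret definition in [1].

A transduction is *quantifier-free* if its formulas are. It is an *interpretation* if $c=1$ and nothing is guessed. Transductions compose. A class is *monadically dependent* if no transduction produces all graphs from it.

**Linear cliquewidth.** As in [1], a class of structures has *bounded linear cliquewidth* (lcw) if it is contained in a transduction of the class of finite linear orders. This property is preserved by transductions, in particular by taking reducts and induced substructures.

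For graphs it is equivalent to the usual definition by linear $k$-expressions ([5]; see [10, Section 2]). Ordering the vertices as such an expression introduces them gives the following property.

> $(\mathrm W_k)$ The vertices can be numbered $1,\dots,n$ so that, for each $t$, the vertices $u<t$ have at most $k$ distinct neighbourhoods in $\{t,\dots,n\}$.

**Decompositions and covers.** A class admits *bounded-size bounded lcw decompositions* if, for every $p$, its members can be coloured with boundedly many colours so that the unions of at most $p$ colour classes induce a class of bounded lcw.

A class has *low lcw covers* if, for every $p$, each member has a family of boundedly many subsets, called a *$p$-cover*, such that any $p$ elements lie in one of the subsets and the subsets induce a class of bounded lcw. All bounds may depend on $p$. *Low treewidth covers* are defined in the same way.

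Decompositions and covers are equivalent. Given a colouring, take the unions of at most $p$ colour classes. Given a cover, colour each element by the list of subsets that contain it. We work with covers.

**Modelizations and couplings.** A *modelization* of $\mathscr C$ consists of an interpretation $\mathsf I$ and a transduction $\mathsf T$ with two properties. The vertex set of $\mathsf I(\mathbf M)$ is a unary predicate $L$ of $\mathbf M$. Every $G\in\mathscr C$ has some $\mathbf M\in\mathsf T(G)$ with $\mathsf I(\mathbf M)=G$. It is a modelization *in* the class of all these structures $\mathbf M$.

A class is a *coupling* of two monadically dependent classes with disjoint signatures if it is itself monadically dependent, has the union of the two signatures, and its two reducts lie in the respective classes.

**Cited facts.**

- **(F1)** A graph class of bounded lcw that excludes some $K_{r,r}$ as a subgraph has bounded treewidth, and indeed bounded pathwidth ([8]; see [10, Section 2]).
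- **(F2)** A graph class with low treewidth covers has bounded expansion ([9]; see [10, Section 1]).
- **(F3)** A hereditary graph class with low lcw covers is monadically dependent ([4], together with [3]).

## 3. Covering the adjacency matrix by matrices of bounded depth

A *matrix* is a finite set $X$ divided into two *sides*, the rows and the columns, with an entry $\mu(a,b)\in\{0,1\}$ for each row $a$ and column $b$. Subsets of $X$ are regarded as submatrices. A matrix is *one-sided* if it has no rows or no columns.

For $A,B\subseteq V(G)$, possibly overlapping, let $G[A,B]$ be the adjacency matrix whose rows are a copy of $A$ and whose columns are a disjoint copy of $B$.

An ordered partition $X_1,\dots,X_m$ of $X$ has *type* $(\alpha,\beta)\in\{0,1\}^2$ if, for every row $a\in X_i$ and column $b\in X_j$,
$$
\mu(a,b)=\alpha\ \text{ when } i<j,\qquad \mu(a,b)=\beta\ \text{ when } i>j.
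$$
One-sided matrices have *depth* $0$. A matrix has depth at most $d+1$ if it has a partition of some type whose parts have depth at most $d$. Passing to a submatrix does not increase depth.

A matrix is an *$s$-staircase* if its rows and columns can be linearly ordered so that $\mu=f\circ\delta$, where $\delta(a,b)\in\{0,\dots,s\}$ is nondecreasing in $a$ and nonincreasing in $b$, and $f\colon\{0,\dots,s\}\to\{0,1\}$ is arbitrary.

**Lemma 1.** *A graph $G$ satisfying $(\mathrm W_k)$ has a colouring with at most $4^k$ colours such that $G[A,B]$ is a $2k$-staircase for all colour classes $A,B$, equal or not.*

*Proof.* At time $t$, group the vertices $u<t$ by their neighbourhood in $\{t,\dots,n\}$. Number the groups $1,2,\dots$ in the order of their least elements, and let $\ell(u,t)\in[k]$ be the number of the group of $u$.

From time $t$ to time $t+1$, groups can only merge, and the vertex $t$ is added. So the minimum of the group of $u$ does not increase, and no vertex below $t$ becomes a new minimum. Hence:

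(i) $\ell(u,t)$ is nonincreasing in $t$.

Colour $u$ by the following pair of subsets of $[k]$:
$$
\Lambda(u)=\{\ell(u,t):t>u\},\qquad \Gamma(u)=\{\ell(w,u):w<u,\ wu\in E(G)\}.
$$
By the definition of the groups:

(ii) for $w<u$, we have $wu\in E(G)$ if and only if $\ell(w,u)\in\Gamma(u)$.

The key point is that vertices of one colour never overtake each other:

(iii) if $u<u'<t$ and $\Lambda(u)=\Lambda(u')$, then $\ell(u,t)\le\ell(u',t)$.

We prove (iii) by induction on $t$. For $t=u'+1$, (i) gives $\ell(u',t)=\max\Lambda(u')\ge\ell(u,t)$. If the two numbers are equal at time $t$, they remain equal. If $\ell(u,t)<\ell(u',t)$, then the nonincreasing sequence $\ell(u',\cdot)$ has yet to take the value $\ell(u,t)\in\Lambda(u')$. Therefore $\ell(u',t+1)\ge\ell(u,t)\ge\ell(u,t+1)$.

For $a\in A$ and $b\in B$, put
$$
\delta(a,b)=\begin{cases}\ell(a,b)-1&\text{if }a<b,\\ k&\text{if }a=b,\\ 2k+1-\ell(b,a)&\text{if }a>b.\end{cases}
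$$
The three cases take values in $\{0,\dots,k-1\}$, $\{k\}$ and $\{k+1,\dots,2k\}$ respectively. By (i) and (iii), $\delta$ is nondecreasing in $a$ and nonincreasing in $b$. Since $\Gamma$ is constant on $A$ and on $B$, (ii) shows that $\delta(a,b)$ determines whether $ab\in E(G)$. ∎

**Lemma 2.** *Let $n_0=1$ and $n_s=2n_{s-1}^2$. Every $s$-staircase can be coloured with $n_s$ colours so that the rows of any one colour and the columns of any one colour form a submatrix of depth at most $s+1$.*

*Proof.* If $s=0$, the matrix is constant, and the partition into rows and columns shows that its depth is at most $1$.

Let $s\ge1$. In rounds $i=1,2,\dots$, do the following.

- First delete the set $A_i$ of all remaining rows that have $\delta<s$ in every remaining column.
- Then delete the set $B_i$ of all remaining columns that have $\delta>0$ in every remaining row.

By monotonicity, each deleted set is an initial segment of what remains on its side. Everything is eventually deleted. This is clear once a side is empty. Otherwise, let $a$ and $b$ be the first remaining row and column. The next round deletes $a$ if $\delta(a,b)<s$, and deletes $b$ if $\delta(a,b)=s$.

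For $a\in A_i$ and $b\in B_j$, we claim:

| $i-j$ | $<0$ | $0$ | $1$ | $>1$ |
|---|---|---|---|---|
| $\delta(a,b)$ | $=0$ | $<s$ | $>0$ | $=s$ |

The two middle cases are the deletion rules. If $i<j$, then $b$ survived round $i$, so $\delta(a',b)=0$ for some row $a'>a$, and hence $\delta(a,b)=0$. If $i>j+1$, then $a$ survived round $j+1$, so $\delta(a,b')=s$ for some column $b'>b$, and hence $\delta(a,b)=s$.

Put $A_0=B_0=\emptyset$. For each $\varepsilon\in\{0,1\}$, the table shows that the sets $Y_j^\varepsilon=A_{j+\varepsilon}\cup B_j$, $j\ge0$, partition the matrix into $(s-1)$-staircases. Colour all of these by induction. Give each element a triple as its colour: the parity of its round, and its inductive colours for $\varepsilon=0$ and for $\varepsilon=1$.

Let $Z$ consist of the rows of one colour and the columns of one colour. For rows in $Z\cap A_i$ and columns in $Z\cap B_j$, the difference $i-j$ has a fixed parity $\varepsilon$. Partition $Z$ into the sets $Z\cap Y_j^\varepsilon$, ordered by $j$. Each part has depth at most $s$ by induction.

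If a row lies in an earlier part than a column, then $i-j\le\varepsilon-2<0$. If it lies in a later part, then $i-j\ge\varepsilon+2>1$. So the partition has type $(f(0),f(s))$. ∎

**Corollary 3.** *If a graph class $\mathscr C$ has low lcw covers, there are $N$ and $h$ such that, for every $G\in\mathscr C$, the set $V(G)^2$ is a union of $N$ rectangles $A_i\times B_i$ with each $G[A_i,B_i]$ of depth at most $h$.*

*Proof.* Take a $2$-cover of $G$. Its sets induce graphs satisfying $(\mathrm W_k)$ for a fixed $k$. Apply Lemma 1 to each of these graphs, and Lemma 2 to each resulting staircase. This gives boundedly many rectangles, with $h=2k+1$. ∎

## 4. Decomposing a matrix by reachability

For a matrix $X$ and a type $(\alpha,\beta)$, define a digraph $D_{\alpha\beta}(X)$ on $X$. For each row $a$ and column $b$, put
$$
a\to b\iff\mu(a,b)\ne\beta,\qquad b\to a\iff\mu(a,b)\ne\alpha.
$$
If $\alpha=\beta$, the digraph is symmetric. If $\alpha\ne\beta$, exactly one arc joins each row and each column.

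In a partition of type $(\alpha,\beta)$, no arc goes from a later part to an earlier one. Consequently:

> $(*)$ Each strong component of $D_{\alpha\beta}(X)$ lies within one part of any partition of type $(\alpha,\beta)$.

Write $x\leadsto y$ if there is a directed path, possibly of length $0$, from $x$ to $y$. Define
$$
x\preceq y\iff x\leadsto y\ \text{ or }\ (\alpha\ne\beta\text{ and }y\not\leadsto x).
$$
We show that this is a preorder. Its *blocks* are the classes of the equivalence $x\preceq y\preceq x$.

**Lemma 4.**

*(a) The relation $\preceq$ is an equivalence if $\alpha=\beta$, and a total preorder if $\alpha\ne\beta$.*

*(b) Let $x,y$ be on opposite sides. Then $x\preceq y\iff x\leadsto y$. If they lie in different blocks, then also $x\preceq y\iff x\to y$.*

*(c) If $X$ has depth at most $d+1$, then for some type all blocks have depth at most $d$.*

*Proof.* Parts (a) and (b) are immediate when $\alpha=\beta$, so assume $\alpha\ne\beta$ for these two parts.

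(a) Totality follows from the definition. Suppose that $x\preceq z\preceq y$ but $x\not\preceq y$. Then $y\leadsto x$ and $x\not\leadsto y$. A path from $y$ to $x$ meets both sides, so an arc joins $z$ to one of its vertices. Thus $z\leadsto x$ or $y\leadsto z$.

If $z\leadsto x$, then $x\preceq z$ gives $x\leadsto z$, and so $y\leadsto z$. If $y\leadsto z$, then $z\preceq y$ gives $z\leadsto y$, and so $z\leadsto x$. Hence both cases hold, and $x\leadsto z\leadsto y$, a contradiction.

(b) If $x\to y$, all three relations hold. Otherwise $y\to x$. Then each of $x\preceq y$ and $x\leadsto y$ says that $x$ and $y$ lie in the same block.

(c) Use the type of a partition whose parts have depth at most $d$. A one-sided block has depth $0$. Any other block lies in a strong component by (b), and hence in one part by $(*)$. ∎

Call a digraph *short* if, whenever $x\leadsto y$, some path from $x$ to $y$ has at most five arcs.

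**Lemma 5.** *If $X$ has finite depth, then all four digraphs $D_{\alpha\beta}(X)$ are short.*

*Proof.* Otherwise one of them contains a shortest path $v_0\to\dots\to v_6$. The submatrix $Y=\{v_0,\dots,v_6\}$ has finite positive depth, so it has a partition of some type with at least two nonempty parts. We contradict $(*)$ by showing that all four digraphs of $Y$ are strongly connected.

Write $ij$ for the pair $v_iv_j$, where $i<j$ and $j-i$ is odd. The arc $v_i\to v_j$ is present exactly when $j=i+1$. So the pairs with entry $1$ and $i$ even form one of
$$S_0=\{01,23,45\},\qquad R_0=\{03,05,25\},$$
and those with entry $1$ and $i$ odd form one of
$$S_1=\{12,34,56\},\qquad R_1=\{14,16,36\}.$$
The graph of $1$-entries is therefore one of the four trees below, and so is the graph of $0$-entries. Each tree is a path $x_1\dots x_6$ with a pendant edge at $x_4$ or $x_6$.

| edges | path $x_1,\dots,x_6$ | pendant edge |
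|---|---|---|
| $S_0\cup S_1$ | 0, 1, 2, 3, 4, 5 | 56 |
| $R_0\cup R_1$ | 4, 1, 6, 3, 0, 5 | 25 |
| $S_0\cup R_1$ | 2, 3, 6, 1, 4, 5 | 01 |
| $R_0\cup S_1$ | 4, 3, 0, 5, 2, 1 | 56 |

Trees are connected, so $D_{00}(Y)$ and $D_{11}(Y)$ are strongly connected.

Two edges that form an induced matching in the graph of $1$-entries span a directed $4$-cycle in both $D_{01}(Y)$ and $D_{10}(Y)$. The edge $x_1x_2$ forms an induced matching with $x_4x_5$ and with the pendant edge. The edge $x_2x_3$ forms one with $x_5x_6$. These three cycles contain $x_2$ and cover $Y$. ∎

**Lemma 6.** *If $D_{\alpha\beta}(X)$ is short, there are sets $F(x)\ni x$ of size at most $20$ such that, whenever $x\leadsto y$, some path from $x$ to $y$ lies inside $F(x)\cup F(y)$.*

*Proof.* Fix a root in each strong component. Let $C(x)$ be the vertex set of a closed walk of length at most $10$ through $x$ and its root. Any two out-neighbours of $x$ are $\preceq$-comparable by Lemma 4(a). Let $x^+$ be a $\preceq$-least one, or $x$ itself if there is none. Put
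$$F(x)=C(x)\cup C(x^+).$$

Let $x\leadsto y$ and $x\ne y$. If $x$ and $y$ are on opposite sides, then by Lemma 4(b) either $x\to y$ or they have the same root. In both cases $C(x)\cup C(y)$ contains a path from $x$ to $y$.

If they are on the same side, choose $z$ with $x\to z\leadsto y$. Then $x^+\preceq z\preceq y$, so $x^+\leadsto y$ by Lemma 4(b). Follow the arc $x\to x^+$ and apply the first case to $x^+$ and $y$. ∎

## 5. Proof of the Theorem

We build the models using two operations.

**Lemma 7.** *Let $\mathscr A$ be a class of structures with low lcw covers. Suppose that the members $\mathbf B$ of a class $\mathscr B$ arise from members $\mathbf A$ of $\mathscr A$ in one of the following ways:*

*(a) by a fixed quantifier-free transduction $\mathsf Q$;*

*(b) by adding the reachability relation of a binary relation $D$ of $\mathbf A$ that admits sets $F(x)$ as in Lemma 6.*

*Then $\mathscr B$ has low lcw covers.*

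*Proof.* (a) Replace each set $W$ of a $p$-cover of $\mathbf A$ by the set $W'$ of all copies in $\mathbf B$ of its elements. Any $p$ elements of $\mathbf B$ lie in some $W'$. Since $\mathsf Q$ is quantifier-free, $\mathbf B[W']\in\mathsf Q(\mathbf A[W])$.

(b) Replace each set $W$ of a $20p$-cover of $\mathbf A$ by
$$W'=\{x:F(x)\subseteq W\}\subseteq W.$$
Any $p$ elements lie in some $W'$. For $x,y\in W'$, we have $x\leadsto y$ if and only if $\mathbf A[W]$ contains a $D$-path from $x$ to $y$ with fewer than $40$ arcs. This condition is first-order. So a fixed transduction, which guesses $W'$, produces $\mathbf B[W']$ from $\mathbf A[W]$.

In both cases the structures $\mathbf B[W']$ have bounded lcw, since transductions preserve this property. ∎

Now let $\mathscr C$ be as in the Theorem, and take $N$ and $h$ from Corollary 3.

### Schemes

Let $G\in\mathscr C$ have vertex set $V$. A *scheme* for $G$ consists of the choices in 1 and 2 below, subject to condition 3.

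1. Choose rectangles $A_i\times B_i$, $i\in[N]$, whose union is $V^2$. Let $U$ be the disjoint union of the matrices $G[A_i,B_i]$. Let $\mathcal P_0$ be the partition of $U$ into these matrices, omitting empty ones.
2. For $t=1,\dots,h$ in turn, choose for each $X\in\mathcal P_{t-1}$ a type $(\alpha_X,\beta_X)$ whose digraph on $X$ is short. Let $D_t$ and $\preceq_t$ be the disjoint unions of the resulting digraphs and preorders. Let $\mathcal P_t$ be the set of all their blocks.
3. Every member of $\mathcal P_h$ is one-sided.

Every $G\in\mathscr C$ has a scheme. By Corollary 3 and Lemma 4(c), we can make the members of $\mathcal P_t$ have depth at most $h-t$. The digraphs are then short by Lemma 5.

### The model of a scheme

For $x\in U$, let $[x]_t$ be the member of $\mathcal P_t$ containing $x$. The model has universe
$$
V\sqcup U\sqcup\mathcal P_0\sqcup\dots\sqcup\mathcal P_h
$$
and the following relations.

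- The edge relation $E$ joins each $x\in U$ to the vertex of $V$ of which it is a copy, and to $[x]_0,\dots,[x]_h$.
- For $t\ge1$, we put $[x]_t<[y]_t$ when $x\preceq_t y$ and $y\not\preceq_t x$. No other elements are comparable.
- Unary predicates mark $L=V$, the rows, the columns, each $\mathcal P_t$, and the members $X$ of $\mathcal P_0,\dots,\mathcal P_{h-1}$ with $\beta_X=1$.

Let $\mathscr D$ be the class of the models of all schemes of all graphs in $\mathscr C$.

### The interpretation

Let $u,v\in V$. By 1, some member of $\mathcal P_0$ contains a row $a$ that is a copy of $u$ and a column $b$ that is a copy of $v$. By 3, there is $t\in[h]$ with
$$
[a]_{t-1}=[b]_{t-1}=:X\qquad\text{and}\qquad[a]_t\ne[b]_t.
$$
For any such $a,b,t$, Lemma 4(b) gives $\mu(a,b)\ne\beta_X\iff[a]_t<[b]_t$. Hence
$$
uv\in E(G)\iff\text{exactly one of }\ \beta_X=1\ \text{ and }\ [a]_t<[b]_t\ \text{ holds}.
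$$
The existence of such $a,b,t$ satisfying the right-hand side is a first-order property of $u,v$ in the model. It defines an interpretation $\mathsf I$ with vertex set $L$ that recovers $G$ from the model of any of its schemes.

### The transduction and the covers

The model is obtained from $G$ by the following steps.

- **Start.** Guess the sets $A_i,B_i$. A quantifier-free transduction with $2N+1$ copies produces $V\sqcup U$ and marks $V$, the rows and the columns. It also defines the relation "is a copy of", the relation $\mu(a,b)=1$, and the equivalence $\preceq_0$ whose classes form $\mathcal P_0$.
- **Level $t$, for $t=1,\dots,h$.** Guess two unary predicates that record the type of $[x]_{t-1}$ at each $x\in U$. Define $D_t$ without quantifiers from these predicates, the sides, $\mu$ and $\preceq_{t-1}$. Add the reachability relation of $D_t$, which is first-order because $D_t$ is short. Then define $\preceq_t$ without quantifiers.
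- **Finish.** For each $t=0,\dots,h$, guess one representative in every member of $\mathcal P_t$. Use a fresh copy of each representative as the corresponding element of the model. All relations of the model are now definable without quantifiers.

Each step is either a quantifier-free transduction or the addition of the reachability relation of some $D_t$. In the second case, Lemma 6 supplies the sets $F(x)$ inside each member of $\mathcal P_{t-1}$, and we put $F(v)=\{v\}$ for $v\in V$. Apply Lemma 7 successively to the classes of intermediate structures that arise from schemes. It follows that $\mathscr D$ has low lcw covers, which is the last assertion of the Theorem.

The definition of a modelization concerns all outputs that decode to $G$, so we must also discard bad guesses. The requirements on the guesses are these:

- the rectangles cover $V^2$;
- the types guessed at level $t$ are constant on each member of $\mathcal P_{t-1}$;
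- each $D_t$ is short, that is, every walk with six arcs can be replaced by one with at most five;
- the members of $\mathcal P_h$ are one-sided;
- each member of each $\mathcal P_t$ has exactly one representative.

All of them are first-order. Let $\mathsf T$ perform the steps above, test these requirements along the way, and output the empty structure if a test fails. Then the structures $\mathbf M\in\mathsf T(G)$ with $\mathsf I(\mathbf M)=G$ are exactly the models of the schemes of $G$. Thus $(\mathsf I,\mathsf T)$ is a modelization of $\mathscr C$ in $\mathscr D$.

### The coupling

By Lemma 4(a), the relation $<$ is a disjoint union of linear orders. The blocks of each $X$ with $\alpha_X\ne\beta_X$ form a chain, and every other element is a chain by itself.

Every $E$-edge has an end in $U$, and the elements of $U$ have degree $h+2$. So the $E$-reducts contain no $K_{h+3,h+3}$. By (F1), the covers of $\mathscr D$ are low treewidth covers of these reducts. By (F2), the reducts have bounded expansion.

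Finally, $\mathscr D$ and its reducts are transductions of $\mathscr C$, so they are monadically dependent by (F3). Hence $\mathscr D$ is the required coupling. ∎

## 6. Two remarks

Heredity of $\mathscr C$ was used only to quote (F3). It can be dropped, because the hereditary closure of a class with low lcw covers also has low lcw covers.

If $\mathscr C$ itself has bounded lcw, then so does $\mathscr D$, and (F1) shows that its $E$-reducts have bounded pathwidth. The same proof therefore gives the result of [1] that every class of bounded linear cliquewidth has a modelization in a coupling of coloured graphs of bounded pathwidth and disjoint unions of linear orders.
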